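# A short proof of the Matsuki correspondence for the affine Grassmannian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Nadler's Matsuki correspondence for the affine Grassmannian, including its characterization by intersections and the description of both orbit posets. One fixed-point lemma classifies both families of orbits. One derivative characterizes the correspondence. Three families of $2\times2$ matrices give both closure orders.

## 1. Introduction

Let $G$ be a connected reductive complex group, $\theta$ a conjugation of $G$, and $\delta$ a compact conjugation commuting with $\theta$. Put $\eta=\theta\delta$ and
$$G_{\mathbb R}=G^\theta,\qquad G_c=G^\delta,\qquad K=G^\eta,\qquad K_c=K\cap G_c .$$
The groups $K$ and $G_{\mathbb R}$ may be disconnected.

Let $\mathcal K=\mathbb C((t))$ and $\mathcal O=\mathbb C[[t]]$. Give $\mathrm{Gr}=G(\mathcal K)/G(\mathcal O)$ its analytic topology, and write $[g]$ for the coset of $g$. Let $LG=G[t,t^{-1}]$. Its subgroups $LG_{\mathbb R}$, $LG_c$, $LK_c$ consist of the loops sending the unit circle into the indicated group.

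Choose a $\delta$-stable maximal split torus of $G_{\mathbb R}$ and a $\delta$-stable maximal torus containing it, with complexifications $S\subset T$. Choose a Borel subgroup containing $T$ inside the complexification of a minimal real parabolic. Let $\Lambda_S\subset\Lambda_T$ be the coweight lattices and $\Lambda_S^+\subset\Lambda_T^+$ their dominant elements. Write $\lambda\le\mu$ if $\mu-\lambda$ is a sum of positive coroots of $G$. Set
$$\Lambda=\{\nu\in\Lambda_S:\nu(-1)\in K^\circ\},\qquad \mathcal L=\Lambda\cap\Lambda_T^+ .$$

Nadler defines $\mathcal L$ using the fibration $G\to X=\{\eta(g)^{-1}g\}\cong K\backslash G$, by requiring that the class of $\nu$ in $\pi_1(X)$ come from $\pi_1(G)$. This is the same condition, because the loop $\nu(e^{2\pi is})$ lifts to the path $\nu(e^{\pi is})$ from $1$ to $\nu(-1)$.

**Theorem** (Nadler [N]).

**(a)** *The $K(\mathcal K)$-orbits $O_K^\lambda$ and the $LG_{\mathbb R}$-orbits $O_{\mathbb R}^\lambda$ on $\mathrm{Gr}$ are both naturally indexed by $\lambda\in\mathcal L$.*

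**(b)** *The intersection $O_K^\mu\cap O_{\mathbb R}^\lambda$ is a single $LK_c$-orbit if and only if $\lambda=\mu$.*

**(c)** *For $\lambda,\mu\in\mathcal L$,*
$$O_K^\lambda\subset\overline{O_K^\mu}\iff\lambda\le\mu\iff O_{\mathbb R}^\mu\subset\overline{O_{\mathbb R}^\lambda}.$$

Thus each $LG_{\mathbb R}$-orbit meets exactly one $K(\mathcal K)$-orbit in a single $LK_c$-orbit, and this correspondence is an order-reversing isomorphism.

### Previous work

The finite-dimensional correspondence is due to Matsuki [M]. Mirković, Uzawa and Vilonen gave it a Morse-theoretic proof [MUV].

Nadler proves (a) using the wonderful compactification for $K(\mathcal K)$ and a separate argument for $LG_{\mathbb R}$. For (b) he uses the energy function and the smoothness of intersections of opposite Schubert strata. For (c) he uses convolution, a real Beilinson–Drinfeld Grassmannian, nearby cycles and hyperbolic localization.

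Several parts have since been revisited.

* Chen and Nadler [CN1, CN2], starting from [N], realize the orbits as the stable and unstable sets of a gradient flow. They also relate $LG_{\mathbb R}\backslash\mathrm{Gr}$ to the real affine Grassmannian through moduli of real bundles.
* Chen and Yi [CY1] prove the closure order for $G(\mathcal O)$-orbits on $X(\mathcal K)$ algebraically. See also Gallego and García-Prada [GG].
* Chen and Yi [CY2] give the most elementary construction of the bijection known to me, and extend it to affine flag varieties and twisted loop groups. They classify the two families separately and show that matching orbits meet in a single orbit. For the converse they refer to [N] and to forthcoming work. Their main theorems do not include the order reversal.

### What is new

The contribution is a short proof of the whole theorem.

1. A single lemma gives both classifications, without compactifications or successive approximation (§3).
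2. The converse in (b) needs only a short-time solution of an ODE on a finite-dimensional orbit. No smoothness of intersections and no convergence of a flow is needed (§4).
3. Both closure orders come from explicit curves in $\mathrm{Gr}$ itself, built from one copy of $SL_2(\mathbb R)$ for each restricted root. No sheaves, moduli stacks or real affine Grassmannians occur, and all restricted roots are treated alike (§5).

Several ideas are borrowed. The invariants $g^*g$, the loops $c_\nu$ and the use of an energy function come from [N]. Taking square roots of unipotent elements is a classical device [Sp], used on the real side in [N, CY2]. The vector field in §4 is modelled on those of [MUV, CN1]. Reduction to rank one is the usual method for Schubert varieties. The proof uses no result of these papers. Its inputs are the classical facts listed in §2.

## 2. Matrices and classical facts

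Choose a faithful representation $G\subset GL_d(\mathbb C)$ defined over $\mathbb R$, and average the standard Hermitian form over $G_c$. The resulting form is real, because $G_c$ is $\theta$-stable. In a real orthonormal basis,
$$\theta(g)=\bar g,\qquad \delta(g)=(\bar g^{\top})^{-1},\qquad \eta(g)=(g^{\top})^{-1}.$$
So $G_{\mathbb R}$, $G_c$ and $K$ are the real, unitary and orthogonal matrices in $G$.

For a matrix function $f=\sum f_jt^j$ on $\mathbb C^\times$, put
$$\bar f=\sum\bar f_j\,t^{-j},\qquad f^\dagger=\bar f^{\top}.$$
On the unit circle these are the pointwise conjugate and adjoint. We identify a cocharacter $\nu$ with its generator in $\mathfrak g$, and write $t^\nu=\nu(t)$.

The space $\mathfrak a=\Lambda_S\otimes\mathbb R$ is maximal abelian among the real symmetric matrices in $\mathfrak g$. Its dominant elements form a closed chamber $\mathfrak a^+$ for the possibly non-reduced system $\Sigma$ of restricted roots. We use the Weyl-invariant inner product $(H,H')=\operatorname{tr}(HH')$ on $\Lambda_T\otimes\mathbb R$.

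**Loop groups** ([PS, Ch. 8], [Z, §2]). These facts do not involve the real form.

**(L1)** Every point of $\mathrm{Gr}$ is $[u]$ for a unique $u$ in $\Omega=\{u\in LG_c:u(1)=1\}$. In particular, $\mathrm{Gr}=LG/G[t]$. The compact set $\Omega_N\subset\Omega$ of loops with exponents in $[-N,N]$ maps homeomorphically onto the projective variety
$$\mathrm{Gr}_N=\{[g]:t^N\mathcal O^d\subset g\mathcal O^d\subset t^{-N}\mathcal O^d\},$$
and $\mathrm{Gr}=\varinjlim\mathrm{Gr}_N$.

**(L2)** There are decompositions
$$G(\mathcal K)=\bigsqcup_{\lambda\in\Lambda_T^+}G(\mathcal O)\,t^\lambda\, G(\mathcal O),\qquad LG=\bigsqcup_{\lambda\in\Lambda_T^+}G[t^{-1}]\,t^\lambda\, G[t].$$
They define the *Cartan type* and the *Birkhoff type* of a loop or of a point of $\mathrm{Gr}$. The Birkhoff type depends only on the holomorphic $G$-bundle on $\mathbb P^1$ glued by the loop [Gro].

**(L3)** The points of Cartan type $\le\mu$ form a closed set, and so do the points of Birkhoff type $\ge\lambda$. The points with both types equal to $\lambda$ form the flag manifold $G_c\cdot[t^\lambda]$.

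**Finite-dimensional groups.**

**(F1)** The set $X=\{h^{\top}h:h\in G\}$ is Zariski closed in $G$ [R, §2]. By polar decomposition, $K_c\cap K^\circ=K_c\cap G_{\mathbb R}^\circ=K_c^\circ$.

**(F2)** A cocharacter whose generator is symmetric, real, or both is conjugate to an element of $\Lambda_S^+$ under $K$, $G_{\mathbb R}$, or $K_c$ respectively. These are the conjugacy theorems for maximal $\eta$-split tori [V], maximal $\mathbb R$-split tori [B, §20], and Cartan subspaces and their chambers [Kn, Ch. VI–VII].

**(F3)** For each $\alpha\in\Sigma$ there is a homomorphism $\varphi_\alpha:SL_2(\mathbb C)\to G$ that commutes with transposition and complex conjugation. Its differential sends $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ into $\mathfrak g_\alpha$ and $\operatorname{diag}(1,-1)$ to the restricted coroot $\alpha^\vee\in\mathfrak a$. It comes from the triple $Y,\ Y^{\top},\ [Y,Y^{\top}]$ for a suitably scaled real $Y\in\mathfrak g_\alpha$ [Kn, Prop. 6.52].

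## 3. The orbits

We treat two cases at once.

| Case | $\mathcal G$ | $\mathcal P$ | $g^*$ | $\mathcal P^*$ | $\mathcal H=\{g:g^*g=1\}$ |
|---|---|---|---|---|---|
| K | $G(\mathcal K)$ | $G(\mathcal O)$ | $g^{\top}$ | $G(\mathcal O)$ | $K(\mathcal K)$ |
| R | $LG$ | $G[t]$ | $\bar g^{-1}$ | $G[t^{-1}]$ | $LG_{\mathbb R}$ |

In each case $*$ is an anti-involution, $\mathrm{Gr}=\mathcal G/\mathcal P$, and $\mathcal G=\bigsqcup_\lambda\mathcal P^*t^\lambda\mathcal P$. *Type* will mean Cartan type in case K and Birkhoff type in case R.

The two anti-involutions agree on $LG_c$. They send a cocharacter $t^H$ to $t^{H^{\top}}$ and $t^{\bar H}$ respectively. Hence both preserve the set
$$C=\bigcup_\lambda Gt^\lambda G=\{a\,t^H: a\in G,\ H\text{ a cocharacter of }G\}.$$

**Lemma 1.** *If $y\in\mathcal G$ and $y^*=y$, then $p^*yp\in C$ for some $p\in\mathcal P$.*

*Proof.* Consider the set and the group
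$$Z=\{(pG,qG)\in(\mathcal P/G)^2:q^*yp\in C\},\qquad A=\{(a,b)\in\mathcal P^2:b^*ya=y\}.$$
Since $y^*=y$, the swap $\iota$ of the two factors preserves both. We need a fixed point of $\iota$ on $Z$. It will be the midpoint of $z$ and $\iota z$, for any $z\in Z$.

Let $\lambda$ be the type of $y$. The set $Z$ is nonempty, and each of its points has a representative $(p,q)$ with $q^*yp=t^\lambda$. Hence $A$ acts transitively on $Z$ by left multiplication. Fix such a pair $(p,q)$, representing $z\in Z$.

For $(a,b)\in\mathcal P^2$ put $a'=p^{-1}ap\in\mathcal P$ and $b'=(q^{-1}b^{-1}q)^*\in\mathcal P^*$. Then $(a,b)\in A$ if and only if $b'=t^\lambda a't^{-\lambda}$. In blocks indexed by the eigenvalues of $\lambda$, this reads
$$b'_{ij}=t^{\,i-j}a'_{ij}.\tag{1}$$
In case K, it follows that $a'(0)$ is block lower triangular and $b'(0)$ is block upper triangular, with the same diagonal blocks. In case R, $a'$ and $b'$ are themselves block upper triangular, with the same constant diagonal blocks.

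Taking the block diagonal part of $a'(0)$ therefore defines a homomorphism $\ell:A\to G_\lambda$ to the centralizer of $\lambda$. (This part lies in $G$, being a limit of the conjugates $s^\lambda a'(0)s^{-\lambda}$.) The stabilizer of $z$ consists of the elements with $a'$ and $b'$ constant. By (1), $\ell$ maps it isomorphically onto $G_\lambda$. So **$U=\ker\ell$ acts simply transitively on $Z$.**

Next, **$\iota$ preserves $U$.** If $(a,b)\in U$, then $b(0)$ is unipotent by the triangular forms above, and hence so is $\ell(b,a)$. Thus $\ell(\iota U)$ is a normal subgroup of the reductive group $G_\lambda$ consisting of unipotent elements. It is therefore trivial.

Finally, **elements of $U$ have real powers in $U$.** For $v=(a,b)\in U$ and $s\in\mathbb R$, define $v^s=\sum_k\binom sk(v-1)^k$ in each factor. The sum converges $t$-adically in case K and is finite in case R. Each coefficient is a polynomial in $s$. The equations defining $U$ hold for $v^s$ when $s\in\mathbb N$, so they hold for all $s$.

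Now write $\iota z=vz$ with $v\in U$. Then $z=\iota(v)vz$, so $\iota(v)=v^{-1}$. Therefore
$$\iota(v^{1/2}z)=v^{-1/2}vz=v^{1/2}z.\qquad\square$$

For $\nu\in\Lambda$, the element $\nu(-1)$ has square $1$ and lies in $K_c^\circ$, hence in a torus of $K_c$. So $\nu(-1)=\chi(-1)$ for a cocharacter $\chi$ with $\chi(S^1)\subset K_c$. The Laurent polynomial $\chi(s)\nu(s)$ is even in $s$. Setting $c_\nu(s^2)=\chi(s)\nu(s)$ gives a loop satisfying, in both cases,
$$c_\nu\in LG_c,\qquad c_\nu^*c_\nu=t^\nu .$$
For any $\nu\in\Lambda$, dominant or not, put $O^\nu=\mathcal H\cdot[c_\nu]$. We write $O_K^\nu$ or $O^\nu_{\mathbb R}$ according to the case. The next proposition proves (a).

**Proposition 2.** *Every $\mathcal H$-orbit is $O^\lambda$ for a unique $\lambda\in\mathcal L$. For $g\in\mathcal G$ and $\nu\in\Lambda$,*
$$[g]\in O^\nu\iff g^*g\in\mathcal P^*t^\nu\mathcal P.\tag{2}$$

*Proof.* The type $\lambda$ of $y=g^*g$ depends only on $\mathcal Hg\mathcal P$. It suffices to show that $\lambda\in\mathcal L$ and $g\in\mathcal Hc_\lambda\mathcal P$.

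By Lemma 1 we may assume $y\in C$. Then $y(1)=h^*h$ for some $h\in G$. In case R, take $h=g(1)$. In case K, the Laurent polynomial $y=g^{\top}g$ satisfies the equations of the closed set $X$, so $y(1)\in X$.

Replacing $g$ by $gh^{-1}$ makes $y(1)=1$, so that $y$ is a cocharacter fixed by $*$. By (F2), a further right multiplication by an element of $K$ or $G_{\mathbb R}$ gives $g^*g=t^\lambda$, with $\lambda\in\Lambda_S^+$.

Put $k(s)=g(s^2)s^{-\lambda}$. Then $k^*k=1$ and $k(-s)=k(s)\lambda(-1)$.

* In case K, the $\mathbb C((s))$-points $k(s)$ and $k(-s)$ of $K$ satisfy the same equations over $\mathbb C$. They lie in the same component, so $\lambda(-1)\in K^\circ$.
* In case R, $k$ maps the unit circle into $G_{\mathbb R}$. So $\lambda(-1)=k(1)^{-1}k(-1)\in G_{\mathbb R}^\circ$.

Since $\lambda(-1)\in K_c$, (F1) gives $\lambda\in\mathcal L$ in both cases. Finally, $g^*g=c_\lambda^*c_\lambda$ says that $gc_\lambda^{-1}\in\mathcal H$. $\square$

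## 4. The intersections

Let $\lambda,\mu\in\mathcal L$ and $u\in\Omega$. Put $y=u^{\top}u=\bar u^{-1}u\in\Omega$. By (2),
$$[u]\in O_K^\mu\iff y\text{ has Cartan type }\mu,\qquad [u]\in O_{\mathbb R}^\lambda\iff y\text{ has Birkhoff type }\lambda.\tag{3}$$
The following two propositions prove (b).

**Proposition 3.** $O_K^\lambda\cap O_{\mathbb R}^\lambda=LK_c\cdot[c_\lambda]$.

*Proof.* The inclusion $\supset$ is clear. Suppose $[u]$ lies in the intersection. By (3), (L3) and the uniqueness in (L1), $y=kt^\lambda k^{-1}$ for some $k\in G_c$. This cocharacter is fixed by both anti-involutions, so its generator is real and symmetric. By (F2), $h^{\top}yh=t^\lambda$ for some $h\in K_c$. Then $uhc_\lambda^{-1}$ is both unitary and orthogonal, so it lies in $LK_c$. $\square$

**Proposition 4.** *If $\lambda\ne\mu$, then $O_K^\mu\cap O_{\mathbb R}^\lambda$ is empty or contains uncountably many $LK_c$-orbits.*

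*Proof.* Let $x$ be a point of the intersection. We construct a path through $x$, inside the intersection, along which an $LK_c$-invariant function is not constant.

*The function.* Let $D=t\,d/dt$, and let $\langle f,f'\rangle$ be the constant term of $\operatorname{tr}(ff')$. Write $f=f_-+f_0+f_+$ according to the sign of the exponent. For $u\in LG_c$, decompose
$$\zeta=(Du)u^{-1}=\sigma+\tau,\qquad \sigma^{\top}=\sigma,\quad\tau^{\top}=-\tau,$$
and put $\xi=u^{-1}\sigma u$. These four loops lie in $\mathfrak g[t,t^{-1}]$ and are Hermitian, that is, fixed by $\dagger$.

Replacing $u$ by $kuh$, with $k\in LK_c$ and $h\in G_c$, replaces $\sigma$ by $k\sigma k^{-1}$. So $E([u])=\langle\sigma,\sigma\rangle$ is an $LK_c$-invariant real function on $\mathrm{Gr}$.

We have $Dy=2u^{\top}\sigma u=2y\xi$. If $u\in\Omega$ and $\xi$ is constant, then $y$ is a cocharacter, and its two types agree. Hence **$\xi$ is not constant at $x$.**

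*The path.* Choose $N$ with $x\in\mathrm{Gr}_N$. The group $K(\mathcal O)\rtimes\mathbb C^\times$, where $\mathbb C^\times$ rescales $t$, acts on $\mathrm{Gr}_N$ through a finite-dimensional quotient. The orbit $M$ of $x$ is therefore a manifold, and $M\subset O_K^\mu$ by (2).

The representative $u\in\Omega_N$ of a point of $M$ depends smoothly on that point. To see this, let $W=u\mathcal O^d$ and work in $t^{-N}\mathcal O^d/t^{N+1}\mathcal O^d$ with its standard Hermitian form. The orthogonal complement of $tW$ in $W$ is $u\mathbb C^d$, and $u$ is the inverse of evaluation at $t=1$ on this complement.

Put
$$\kappa=\tau_0+2\tau_+\in\mathfrak k[t],\qquad \omega=\tau-\kappa=\tau_--\tau_+ .$$
Assign to $[u]\in M$ the velocity at $s=0$ of the curve $s\mapsto[e^{-s\kappa}u(e^st)]$. This defines a smooth vector field on $M$. Let $[u_s]$, for small real $s$, be its integral curve through $x$, with $u_s\in\Omega_N$. Two representatives of a point differ by a right factor in $G(\mathcal O)$, so
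$$\dot u=Du-\kappa u+ua=(\sigma+\omega)u+ua\tag{4}$$
for some $a=a_s\in\mathfrak g[[t]]$. Solving (4) for $a$ shows that it is a polynomial in $t$ of bounded degree, smooth in $s$.

*The path stays in $O_{\mathbb R}^\lambda$.* The loop $\sigma$ is symmetric and Hermitian, and $\omega$ is antisymmetric and skew-Hermitian. Thus $\bar\sigma=\sigma$ and $\bar\omega=\omega$. These terms therefore cancel when we differentiate $y=\bar u^{-1}u$, leaving
$$\dot y=ya-\bar ay .$$
Let $p_s:\mathbb C\to G$ be the holomorphic solution of the linear equation $\dot p=pa$ with $p_0=1$. Then $y_s=\bar p_s^{-1}y_0\,p_s$, and $\bar p_s$ is holomorphic on $\mathbb P^1\setminus\{0\}$. By (L2), the Birkhoff type of $y_s$ is constant.

*The function decreases.* Rewrite (4) as $\dot u=\omega u+u\beta$, where $\beta=\xi+a$. Since $u_s$ is unitary, $\beta$ is skew-Hermitian. As $\beta_-=\xi_-$, it follows that $\beta_+=-\xi_+$. Hence $D\beta=-\sum_j|j|\,\xi_jt^j$. Differentiating $\zeta$ gives
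$$\dot\zeta=D\omega+[\omega,\tau]+[\omega,\sigma]+u(D\beta)u^{-1}.$$
The first two terms are antisymmetric, so they are orthogonal to $\sigma$. The third is orthogonal to $\sigma$ by cyclicity of the trace. Therefore
$$\dot E=2\langle\sigma,\dot\zeta\rangle=2\langle\xi,D\beta\rangle=-2\sum_j|j|\operatorname{tr}\big((\xi_j)^\dagger\xi_j\big).$$
This is negative at $s=0$, because $\xi$ is not constant there. So $E$ takes an interval of values on the intersection. $\square$

## 5. The closure orders

By (L1), the map $[u]\mapsto[u^{\top}u]$, for $u\in\Omega$, is continuous on $\mathrm{Gr}$. By (3) and (L3), either closure relation in (c) therefore implies $\lambda\le\mu$.

For the converse we descend from $\mu$ to $\lambda$ one restricted coroot at a time. Note that $\alpha^\vee\in\Lambda$ for every $\alpha\in\Sigma$, since $\alpha^\vee(-1)\in\varphi_\alpha(SO_2)\subset K^\circ$.

**Lemma 5.** *Let $\nu\in\Lambda$ and $\alpha\in\Sigma$ satisfy $\alpha(\nu)\ge1$. Then*
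$$O_K^{\nu-\alpha^\vee}\subset\overline{O_K^\nu}\qquad\text{and}\qquad O_{\mathbb R}^\nu\subset\overline{O_{\mathbb R}^{\nu-\alpha^\vee}}.$$

*Proof.* We first reduce to $2\times2$ matrices. This step is valid for every $\nu\in\Lambda$. Put $n=\alpha(\nu)$, $\varphi=\varphi_\alpha$ and $\Delta=\operatorname{diag}(t^n,1)$. For a $2\times2$ matrix $m$ over $\mathcal K$ with determinant $t^n$, define $\Phi(m)=t^\nu\varphi(\Delta^{-1}m)$. Since $t^\nu\varphi(a)t^{-\nu}=\varphi(\Delta a\Delta^{-1})$, we have, for $a,b\in SL_2(\mathcal K)$,
$$\Phi(amb)=\varphi(a)\Phi(m)\varphi(b),\qquad \Phi\big(\operatorname{diag}(t^{n-j},t^j)\big)=t^{\nu-j\alpha^\vee}.$$

For a Laurent polynomial $f$, let $h=\left(\begin{smallmatrix}1&f\\0&1\end{smallmatrix}\right)$, $g=c_\nu\varphi(h)$ and $x_\nu(f)=[g]$. Then $g^*g=\Phi(h^*\Delta h)$. In the two cases, $h^*\Delta h$ equals
$$m_K=\begin{pmatrix}t^n&t^nf\\ t^nf&1+t^nf^2\end{pmatrix},\qquad m_{\mathbb R}=\begin{pmatrix}t^n&t^nf-\bar f\\0&1\end{pmatrix}.$$
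Now (2) gives two rules.

* If $j$ is the least valuation of an entry of $m_K$, then $x_\nu(f)\in O_K^{\nu-j\alpha^\vee}$, by the Smith normal form.
* If $m_{\mathbb R}\in SL_2[t^{-1}]\operatorname{diag}(t^{n-j},t^j)\,SL_2[t]$, then $x_\nu(f)\in O_{\mathbb R}^{\nu-j\alpha^\vee}$. The order of the two diagonal entries does not matter.

If $n=1$, then $\nu-\alpha^\vee$ is the reflection of $\nu$. The two are conjugate under $G$ and give the same orbits. So assume $n\ge2$. An orbit closure is a union of orbits, so for each inclusion it suffices to find one limit point.

*Case K, $n=2k$.* Take $f=t^{-k}(i+s+t)$ with $s$ real. The lower right entry of $m_K$ is $1+(i+s+t)^2$, and the other entries are divisible by $t$. Thus $j=0$ for $s\ne0$, and $j=1$ for $s=0$. As $s\to0$, points of $O_K^\nu$ converge to a point of $O_K^{\nu-\alpha^\vee}$.

*Case K, $n=2k+1$.* Apply the first rule to $\nu'=\nu-\alpha^\vee$, for which $\alpha(\nu')=2k-1$, with $f=st^{-k}$. The entries of $m_K$ are $t^{2k-1}$, $st^{k-1}$ and $1+s^2t^{-1}$. For $s\neq0$ we get $j=-1$, so $x_{\nu'}(f)\in O_K^\nu$. As $s\to0$, these points converge to $[c_{\nu'}]$.

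*Case R.* Let $r=1+t+\dots+t^{n-2}$, and take $f=\tfrac w2\,t^{1-n}r$ with $w$ purely imaginary. Then $t^nf-\bar f=wtr$. For $w\ne0$, the identity $(1-t)r=1-t^{n-1}$ gives
$$\begin{pmatrix}t^n&wtr\\0&1\end{pmatrix}\begin{pmatrix}1&-wr\\ \frac{1-t}{w}&t^{n-1}\end{pmatrix}=\begin{pmatrix}1&0\\ \frac{t^{-1}-1}{w}&1\end{pmatrix}\begin{pmatrix}t&0\\0&t^{n-1}\end{pmatrix}.$$
The second matrix lies in $SL_2[t]$ and the third in $SL_2[t^{-1}]$. So $x_\nu(f)\in O_{\mathbb R}^{\nu-\alpha^\vee}$. As $w\to0$, these points converge to $[c_\nu]$. $\square$

The last lemma is standard root combinatorics (compare [H, §13.4]). We prove it because $\le$ is defined by the coroots of $G$, whereas Lemma 5 uses restricted coroots.

**Lemma 6.** *If $\lambda\le\mu$ in $\Lambda_S^+$, then $\lambda$ is reached from $\mu$ by finitely many steps $\nu\mapsto\nu-\alpha^\vee$ with $\alpha\in\Sigma$ and $\alpha(\nu)\ge1$.*

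*Proof.* We first show that $\mu-\lambda\in\mathbb Z\Sigma^\vee$. Each restricted coroot factors through $SL_2(\mathbb C)$, so it lies in the coroot lattice $Q^\vee=\ker(\Lambda_T\to\pi_1(G))$. Let $\rho$ be a shortest vector of the coset $\mu-\lambda+\mathbb Z\Sigma^\vee\subset Q^\vee\cap\mathfrak a$, and suppose $\rho\ne0$.

Write $\rho=\gamma_1^\vee+\dots+\gamma_k^\vee$ as a sum of as few coroots of $G$ as possible. No two of them form an obtuse angle, since their sum would then be a coroot or zero. Hence $\gamma_1(\rho)\ge2$. So $\alpha=\gamma_1|_{\mathfrak a}$ is a restricted root, and
$$|\rho-\alpha^\vee|^2=|\rho|^2-(\alpha(\rho)-1)\,|\alpha^\vee|^2<|\rho|^2 .$$
This contradicts the choice of $\rho$.

Thus $\mu-\lambda=\sum m_i\alpha_i^\vee$ with $m_i\in\mathbb Z$, where $\{\alpha_i^\vee\}$ is the base of $\Sigma^\vee$ determined by $\mathfrak a^+$. Choose $H_i\in\mathfrak a^+$ with $(H_i,\alpha_j^\vee)=\delta_{ij}$. Since $H_i$ is dominant and $\lambda\le\mu$, we have $m_i=(H_i,\mu-\lambda)\ge0$.

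Now consider any $\nu=\lambda+\sum n_i\alpha_i^\vee\ne\lambda$ with integers $n_i\ge0$. Since
$$0<|\nu-\lambda|^2=\sum n_i\,(\alpha_i^\vee,\nu-\lambda),$$
some $i$ has $n_i>0$ and $\alpha_i(\nu)>\alpha_i(\lambda)\ge0$. Subtract $\alpha_i^\vee$ and induct on $\sum n_i$. $\square$

Let $\lambda\le\mu$ in $\mathcal L$. The chain given by Lemma 6 stays in $\Lambda$. Applying Lemma 5 at each step gives $O_K^\lambda\subset\overline{O_K^\mu}$ and $O_{\mathbb R}^\mu\subset\overline{O_{\mathbb R}^\lambda}$. This proves (c) and completes the proof of the theorem. $\blacksquare$
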